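# A necessary and sufficient condition for joint ergodicity of Hardy sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoso, Koutsogiannis, Kuca, Sun and Tsinas proved that the difference and product ergodicity conditions are sufficient, but not necessary, for joint ergodicity of Hardy sequences. We show that weakening the difference condition to weak convergence gives a necessary and sufficient condition, answering their question. For some families this uses the recent solution of Rokhlin's multiple mixing problem. Without that input, we extend their theorem to vector-valued iterates and weighted averages, prove their weighted conjecture, and determine exactly which Hardy families satisfy the original equivalence.

## 1. Introduction

Fix a Hardy field. After enlarging it, we may assume that it contains $\mathbb R$ and $x$ and is closed under $\exp$ and $\log$. Let $\mathcal H$ be the set of its elements of polynomial growth. We write $f\ll g$ for $f=O(g)$, $f\prec g$ for $f=o(g)$, and $e(t)=e^{2\pi it}$.

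Fix a *weight* $W\in\mathcal H$ with $W\to+\infty$ and $W\ll x$. The symbol $\mathbb E_{n\le N}$ denotes the average with weights proportional to $W(n+1)-W(n)$, ignoring finitely many $n$. Thus $W=x$ gives Cesàro averages and $W=\log x$ gives logarithmic averages. Averages over other variables are uniform.

Let $T$ be a measure-preserving $\mathbb Z^k$-action on a Lebesgue probability space $(X,\mu)$. A sequence $b:\mathbb N\to\mathbb Z^k$ is *ergodic* if $\mathbb E_{n\le N}T^{b(n)}f\to\int f$ in norm for all $f\in L^2(\mu)$. It is *weakly ergodic* if this convergence holds weakly. We consider integer sequences
$$b_j(n)=a_j(n)+O(1),\qquad a_j\in\mathcal H^k,\quad 1\le j\le \ell, \tag{1}$$
and the following properties, where $f_1,\dots,f_\ell$ range over $L^\infty(\mu)$.

- **(JE)** $\mathbb E_{n\le N}\prod_jT^{b_j(n)}f_j\to\prod_j\int f_j$ in $L^2(\mu)$.
- **(PE)** $\mathbb E_{n\le N}\bigotimes_jT^{b_j(n)}f_j\to\prod_j\int f_j$ in $L^2(\mu^\ell)$.
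- **(DE)** $b_i-b_j$ is ergodic for all $i\ne j$.
- **(WD)** $b_i-b_j$ is weakly ergodic for all $i\ne j$.
- **(MC)** $\mathbb E_{n\le N}\int\prod_jT^{b_j(n)}f_j\,d\mu\to\prod_j\int f_j$.

Clearly (JE) ⇒ (MC) ⇒ (WD). The *scalar case* is $k=\ell$ and $b_j(n)=\lfloor\alpha_j(n)\rfloor\mathbf e_j$ with $\alpha_j\in\mathcal H$, so that $T^{b_j(n)}=T_j^{\lfloor\alpha_j(n)\rfloor}$.

### Previous results

The following results concern Cesàro averages; see [14] for a survey.

The equivalence (JE) ⇔ (DE)+(PE) is due to Berend and Bergelson [1] for linear iterates, and to Frantzikinakis and Kuca [10] for scalar integer polynomials. In 2026, Koutsogiannis, Kuca and Sun [13] proved it for vector-valued integer polynomials in any number of variables.

For Hardy sequences, the best results I know are those of Donoso, Koutsogiannis, Kuca, Sun and Tsinas [7], building on [6]. They treat the scalar case and show the following.

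- (DE)+(PE) ⇒ (JE) [7, Theorem 1.5], and (JE) ⇒ (PE).
- (JE) ⇒ (DE) if each $c\alpha_i-c'\alpha_j$ is a rational polynomial plus a convergent function, or stays logarithmically away from $\mathbb Q[x]$ [7, Theorem 1.7].
- (JE) does not imply (DE) for the pair $(x,\,x+\log_2x)$ [7, Theorem 1.10].

They ask whether (JE) ⇔ (WD)+(PE) always holds [7, Question 8.4], and they verify this for that pair. They also conjecture that (JE) ⇔ (DE)+(PE) holds for a suitable weight [7, Conjectures 8.7 and 8.8].

### New results

**Theorem A.** *In the scalar case, for all $\alpha_1,\dots,\alpha_\ell\in\mathcal H$, every weight and every system,*
$$\text{(JE)}\iff\text{(WD)}+\text{(PE)}.$$

This weakens the hypothesis of the main theorem of [7] to a necessary one and answers Question 8.4.

**Theorem B.** *For all sequences (1), every weight and every $\mathbb Z^k$-system:*

1. *(JE) ⇔ (MC)+(PE).*
2. *(DE)+(PE) ⇒ (JE).*
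3. *Suppose that there are no $\xi\in\mathbb R^k$ and $i\ne j$ with $1\prec\xi\cdot(a_i-a_j)\ll\log W$. Then (JE) ⇔ (DE)+(PE) ⇔ (WD)+(PE).*

A weight as in part 3 always exists. The span of the coordinates of the $a_j$ contains only finitely many growth rates. Take $W=\min(g,x)$, where $g$ is a slowest positive unbounded element of this span, or $W=x$ if there is none. This proves [7, Conjecture 8.8]. Taking $W=\log x$ proves [7, Conjecture 8.7].

The next theorem solves the classification problem [7, Problem 1.4] for Hardy sequences.

**Theorem C.** *In the scalar case, (JE) ⇔ (DE)+(PE) holds on every system if and only if at least one of the following holds:*

1. *some $\alpha_j\ll\log W$;*
2. *there are no $i\ne j$ and $c,c'\in\mathbb R$ with $1\prec c\alpha_i-c'\alpha_j\ll\log W$.*

**Dependence on Rokhlin's problem.** Theorem A uses the following result, which I quote from a September 2026 preprint of OpenAI [16].

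**Theorem R.** *Every invertible mixing probability-preserving transformation is mixing of all orders.*

It is needed only when there are three indices and nonzero reals $c_j$ such that $1\prec c_i\alpha_i-c_j\alpha_j\ll\log W$ for each pair of those indices. Theorems B and C do not use it. Some such input is unavoidable, since Theorem A implies a case of Theorem R (Section 8).

**Method.** We induct on the number of sequences. The main new tool, Proposition 3, controls a correlation by a box seminorm of a *product of several of its terms*. The induction hypothesis then evaluates that seminorm. We do not use the seminorm estimates of [6, 7, 13].

## 2. Box seminorms

Let an abelian group act on a Lebesgue probability space $(\Omega,\nu)$ by maps $S^g$. A *tuple* is a list $\mathbf L=(L_1,\dots,L_s)$ of finitely generated subgroups. Put $\nu^\emptyset=\nu$. Let $\nu^{\mathbf L,V}$ be the relative square of $\nu^{\mathbf L}$ over the invariant $\sigma$-algebra $\mathcal I(V)$ of the diagonal action of $V$. With $\mathcal C$ denoting conjugation, set
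$$f^{[s]}=\bigotimes_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}f,\qquad \|f\|_{\mathbf L}^{2^s}=\int f^{[s]}\,d\nu^{\mathbf L}.$$
Thus $\|f\|_\emptyset=\int f$ and $\|f\|_V=\|\mathbb E(f|\mathcal I(V))\|_2$.

For a pair $h=(g,g')$ put $\Delta_hf=S^gf\cdot S^{g'}\bar f$. For a list of pairs, $\Delta_h$ denotes the composition. We use the following standard facts for nonempty $\mathbf L$; see [11], [19, §2] and [5, §3].

**(B1)** The seminorm $\|\cdot\|_{\mathbf L}$ is symmetric in the $L_m$ and depends only on the $\sigma$-algebras $\mathcal I(L_m)$. It does not decrease when a group is appended or replaced by a subgroup. Also $|\int f|\le\|f\|_{\mathbf L}\le\|f\|_{L^{2^s}}$.

**(B2)** If $\mathbf K$ has length $t\ge0$ and $\Phi_m\subset L_m$ are finite, then
$$\|f\|_{\mathbf K,\mathbf L}^{2^{t+s}}\le\mathbb E_{h\in\Phi_1^2\times\dots\times\Phi_s^2}\|\Delta_hf\|_{\mathbf K}^{2^t},$$
with equality in the iterated limit along Følner sequences.

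**(B3)** A *dual function* is the conditional expectation under $\nu^{\mathbf L}$, given the coordinate $\omega=0$, of a product $\bigotimes_{\omega\ne0}f_\omega$ with $|f_\omega|\le1$. Let $\mathcal D_{\mathbf L}$ be the $L^2$-closed convex hull of the dual functions. It is closed under translation, conjugation and multiplication, and
$$\Big|\int cf\Big|\le\|f\|_{\mathbf L}\qquad(c\in\mathcal D_{\mathbf L}).$$
Its closed span is $L^2(\mathcal Z_{\mathbf L})$ for a factor $\mathcal Z_{\mathbf L}$. We have $\|f\|_{\mathbf L}=0$ if and only if $\mathbb E(f|\mathcal Z_{\mathbf L})=0$.

**(B4)** For every factor $\mathcal A$, the projection $\mathbb E(\cdot|\mathcal Z_{\mathbf L})$ preserves $L^2(\mathcal A)$. Hence it commutes with $\mathbb E(\cdot|\mathcal A)$.

The next lemma follows Tao's idea of uniform almost periodicity [18]. Part (b) is a form of the relative concatenation of [7], which extends [19]. Part (c) is a form of the rescaling property of [6].

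Let $E$ be a subset of the acting group. Call $f\in L^2$ *$(\mathbf L,E)$-compact* if for every $\varepsilon>0$ there are $f_1,\dots,f_M\in L^\infty$ with the following property: for each $g\in E$ there are $c_{m,g}\in\mathcal D_{\mathbf L}$ with
$$\Big\|S^gf-\sum_mc_{m,g}f_m\Big\|_2\le\varepsilon. \tag{2}$$

**Lemma 1.** *Let $\mathbf L$ be nonempty.*

*(a) $f\in L^2(\mathcal Z_{\mathbf L,V})$ if and only if $f$ is $(\mathbf L,V)$-compact.*

*(b) $\mathcal Z_{\mathbf L,V}\cap\mathcal Z_{\mathbf L,K_1,\dots,K_t}\subset\mathcal Z_{\mathbf L,V+K_1,\dots,V+K_t}$.*

*(c) Suppose that $S$ is a strongly continuous $\mathbb R^k$-action. Then each $f\in L^2(\mathcal Z_{\mathbf L,V})$ is $(\mathbf L,E)$-compact for every $E$ within bounded distance of the real span $\mathbb RV$. Consequently, the factor of a tuple of length at least two depends only on the real spans of its groups.*

*Proof.* (a) The compact functions form a closed subspace, so for the forward direction let $f$ be a dual function for $(\mathbf L,V)$. Let $Q$ be conditional expectation on the zero coordinate under $\nu^{\mathbf L}$. Then
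$$f=Q\big(\Psi\cdot\mathbb E(\Psi'|\mathcal I(V))\big),\qquad \Psi=\bigotimes_{\omega\ne0}f_\omega,\quad\Psi'=\bigotimes_\omega f'_\omega.$$
Choose a finite $\Phi\subset V$ such that $\mathbb E_{v\in\Phi}S^v\Psi'$ is within $\varepsilon$ of $\mathbb E(\Psi'|\mathcal I(V))$. For every $g\in V$, the function $S^gf$ is then within $\varepsilon$ of $\mathbb E_{v\in\Phi}Q(S^g\Psi\cdot S^v\Psi')$. Each summand is $S^vf'_0$ times a dual function for $\mathbf L$. This gives (2).

Conversely, let $f$ be compact, and let $|\phi|\le1$ with $\|\phi\|_{\mathbf L,V}=0$. Averaging $\int\phi f=\int S^g\phi\,S^gf$ over $g\in\Phi$ gives
$$\Big|\int\phi f\Big|\le\varepsilon+\sum_m\|f_m\|_2\,\big\|\mathbb E_{g\in\Phi}c_{m,g}S^g\phi\big\|_2.$$
By (B3), the square of the last norm is at most $\mathbb E_{h\in\Phi^2}\|\Delta_h\phi\|_{\mathbf L}$. By (B2), this tends to $0$ along a Følner sequence. So $\int\phi f=0$, and $f$ is $\mathcal Z_{\mathbf L,V}$-measurable.

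(b) Let $t=1$ and let $f$ be measurable for both factors. Projecting (2), with $E=V$, onto $\mathcal Z_{\mathbf L,K_1}$, we may assume that each $f_m$ is $(\mathbf L,K_1)$-compact. Translate (2) by an element of $K_1$ and approximate each translate of $f_m$ to within $\varepsilon/M$. Since $\mathcal D_{\mathbf L}$ is closed under products, $f$ is $(\mathbf L,V+K_1)$-compact.

For general $t$, replace the $K_m$ one at a time, using $\mathcal Z_{\mathbf L,V}\subset\mathcal Z_{\mathbf L,\mathbf K',V}$ for every $\mathbf K'$.

(c) We have $E\subset V+B$ with $B$ bounded. Apply (a) to a finite $\varepsilon$-net of the precompact set $\{S^gf:g\in B\}$. ∎

Now let $S$ be a strongly continuous $\mathbb R^k$-action. Fix a nonempty $\mathbf L$, a group $V$, a factor $\mathcal A\supset\mathcal Z_{\mathbf L}$, a finite set $I$ and an index $i\in I$. Call $F=(F_j)_{j\in I}$ *admissible* if all $F_j\in L^\infty(\mathcal Z_{\mathbf L,V})$ and $\mathbb E(F_i|\mathcal A)=0$.

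**Lemma 2.** *Given an admissible $F$ and $\varepsilon,B>0$, there are admissible $F^1,\dots,F^M$ with the following property. Whenever $\operatorname{dist}(g_j-g_j',\mathbb RV)\le B$ for all $j$, there are $c_m\in\mathcal D_{\mathbf L}$ with*
$$\Big\|\prod_jS^{g_j}F_j-\sum_mc_m\prod_jS^{g_j'}F^m_j\Big\|_2\le\varepsilon.$$

*Proof.* Approximate $S^{g_j-g_j'}F_j$ as in (2), using Lemma 1(c). Apply $\mathbb E(\cdot|\mathcal Z_{\mathbf L,V})$ to the approximation, and for $j=i$ also apply $1-\mathbb E(\cdot|\mathcal A)$. These projections fix $S^{g_j-g_j'}F_j$. They commute with each other and with multiplication by elements of $\mathcal D_{\mathbf L}$. So the approximating functions can be taken admissible.

Now translate by $g_j'$ and multiply over $j$. The approximants have sup norms bounded independently of $g_j,g_j'$. We may therefore choose the accuracies successively, each small in terms of the earlier bounds. ∎

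## 3. Separating a group of terms

We use the following estimate of Donoso, Ferré Moragues, Koutsogiannis and Sun.

**Theorem D** ([5, Theorem 2.5]). *Let $G$ be a finitely generated free abelian group, and let $q_1,\dots,q_m:\mathbb Z^r\to G$ be nonconstant polynomials with coefficients in $G$. Let $z_i$ be a nonzero coefficient of a monomial of top total degree in $q_i$. There is $D$ such that, for every $G$-system and all bounded $A,f_1,\dots,f_m$,*
$$\lim_{H\to\infty}\mathbb E_{h\in[H]^r}\int A\prod_iS^{q_i(h)}f_i=0$$
*whenever $\|A\|_{\mathbf K}=0$, where $\mathbf K$ consists of $D$ copies of each $\mathbb Zz_i$.*

To obtain this form from the statement in [5], merge polynomials that differ by constants, translate the integrand by $-q_1(h)$, and use (B1).

**Proposition 3.** *Let $G$ be a finitely generated free abelian group with an automorphism $\sigma$, and let $d\ge1$. Let $(u_j)_{j\in J}$ be finitely many elements of $G$ such that*
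$$\sigma^hu_j=v_jh^d+\text{lower order terms}$$
*is a polynomial in $h$ with coefficients in $G$, where $v_j=0$ is allowed. Let $\emptyset\ne C\subsetneq J$, and suppose that $v_j\ne v_{j'}$ for $j\in C$, $j'\notin C$.*

*Then there is a tuple $\mathbf K$ of groups $\mathbb Z(v_j-v_{j'})$, with $j\in C$ and $j'\notin C$, such that the following holds. Let $G\rtimes\mathbb Z$ act on $(\Omega,\nu)$, with $\sigma S^g\sigma^{-1}=S^{\sigma g}$. Let the $f_j$ be bounded and $\sigma$-invariant, and let $\mathbf L$ be a tuple of subgroups fixed pointwise by $\sigma$. Then*
$$\Big\|\prod_{j\in C}S^{u_j}f_j\Big\|_{\mathbf L,\mathbf K}=0\quad\Longrightarrow\quad\Big\|\prod_{j\in J}S^{u_j}f_j\Big\|_{\mathbf L}=0.$$

*Proof.* The action commutes with the groups in $\mathbf L$, so it preserves $\nu^{\mathbf L}$ when acting diagonally. Passing to $\nu^{\mathbf L}$ and the functions $f_j^{[s]}$, we may assume that $\mathbf L=\emptyset$. We also assume $|f_j|\le1$.

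We first remove the terms outside $C$ by a version of Bergelson's PET induction [2]. We then apply Theorem D in the differencing variables.

*Moves.* A *position* is a map $w:\mathbb Z^r\to G$ that is an integer combination of maps $h\mapsto\sigma^{l(h)}u_j$, with $l$ an integer linear form. It is a polynomial of total degree at most $d$. A *term* is an expression $S^{w(h)}f$, where $f$ is some $f_j$ or $\bar f_j$.

Put $G_m=\ker(\sigma-1)^m$. Two positions are *congruent mod $G_m$* if their difference always lies in $G_m$. All positions are congruent mod $G_{d+1}$.

A *move* on a finite list of terms deletes some terms whose positions are congruent mod $G_1$. The position $u$ of one of them is its *centre*. The move introduces a new variable $t$ and replaces each remaining term $S^wf$ by two children,
$$S^wf\qquad\text{and}\qquad S^{u+\sigma^t(w-u)}\bar f.$$
For $\tau=S^u\sigma S^{-u}$ we have $\tau^tS^wf=S^{u+\sigma^t(w-u)}f$. In particular the deleted terms are $\tau$-invariant. Let $\Pi$ and $\Pi'_t$ be the products of the terms before and after the move. Averaging over $\tau^t$ and applying Cauchy–Schwarz gives, for every $H$ and all values of the old variables,
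$$\Big|\int\Pi\Big|^2\le\mathbb E_{t,t'\in[H]}\int\Pi'_{t-t'}. \tag{3}$$

*Claim.* Let $\mathcal S$ be a sublist whose positions are congruent mod $G_m$. Then finitely many moves delete all descendants of $\mathcal S$ and no other terms.

For $m=1$, one move suffices. Suppose that the positions are congruent mod $G_{m+1}$, and split $\mathcal S$ into classes mod $G_m$. If $w-u\in G_{m+1}$, the new position differs from $w$ by $(\sigma^t-1)(w-u)\in G_m$. So under moves centred at descendants of $\mathcal S$, every descendant of $\mathcal S$ stays in the class of its ancestor. We can therefore eliminate the classes one after another by the case $m$. This proves the claim.

*Conclusion.* Apply the claim to the terms $S^{u_j}f_j$ with $j\notin C$, using $r$ moves, say. Each $j\in C$ then has descendants at positions $w_{j,\omega}$, $\omega\in\{0,1\}^r$, where $\omega_m=1$ means that the second child was taken at move $m$. We have $w_{j,0}=u_j$. With $A=\prod_{j\in C}S^{u_j}f_j$, iterating (3) gives
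$$\Big|\int\prod_{j\in J}S^{u_j}f_j\Big|^{2^r}\le\mathbb E_{h,h'\in[H]^r}\int A\prod_{\omega\ne0}\prod_{j\in C}S^{w_{j,\omega}(h-h')}\mathcal C^{|\omega|}f_j. \tag{4}$$

When all variables vanish, every descendant has the position of its ancestor. So the centre of move $m$ then equals $u_{j(m)}$ for some $j(m)\notin C$. If $\omega_m=1$ and all variables other than $h_m$ vanish, then
$$w_{j,\omega}(h)=u_{j(m)}+\sigma^{h_m}(u_j-u_{j(m)}).$$
Hence $w_{j,\omega}(h-h')$ has total degree exactly $d$, and its coefficient of $h_m^d$ is $v_j-v_{j(m)}\ne0$.

Theorem D now supplies $\mathbf K$, independent of the action and the functions, such that the right side of (4) tends to $0$ when $\|A\|_{\mathbf K}=0$. ∎

## 4. Hardy functions

The use of Taylor expansions here follows [8], and the role of $\log W$ comes from [3].

**Lemma 4.** *Let $u$ take values in a finite-dimensional real space $E$ and have coordinates in $\mathcal H$.*

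*(a) If $|u|\ll\log W$, then $u'\to0$, and the distributions of $u(n)-u(N)$ under $\mathbb E_{n\le N}$ form a tight family.*

*(b) Otherwise there are $d\ge1$, $v\in E\setminus\{0\}$ and $E$-valued polynomials $p_n(t)=vt^d+\text{lower order terms}$ such that*
$$\mathbb E_{n\le N}\big(\phi_N(p_n(t))-\phi_N(u(n))\big)\to0$$
*for every $t\in\mathbb N$ and every uniformly bounded, uniformly equicontinuous sequence $\phi_N:E\to\mathbb C$.*

*Proof.* Use the maximum norm in some basis. We have $x^{-2}\ll W'\ll1$, so L'Hôpital's rule gives $W'/W\ll1/x$ and $W''/W'\ll1/x$. Hence
$$W(x+o(x))\sim W(x),\qquad W'(x+o(x))\sim W'(x). \tag{5}$$
In particular, $W(n)/W(N)$ is asymptotically uniform on $[0,1]$ under $\mathbb E_{n\le N}$.

(a) L'Hôpital's rule gives $|u'|\ll W'/W$. So $|u(n)-u(N)|\ll\log(W(N)/W(n))$, which proves tightness.

(b) *Case 1: $|u|\succ\log x$.* Then $x|u'|\to\infty$. We choose $d$ and a function $r$ such that $r^du^{(d)}\to c\ne0$.

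- Suppose that $u^{(d+1)}\ll x^{-d-1}$ for some $d\ge1$, and take the least such $d$. Then $u^{(d)}=c+O(x^{-d})$. Here $c\neq 0$, because $x^d|u^{(d)}|\to\infty$. Put $r=1$.
- Otherwise $x^d|u^{(d)}|\to\infty$ for all $d\ge1$. By polynomial growth we can choose $d$ with $u^{(d)}\to0$. Put $r=|u^{(d)}|^{-1/d}$, so that $1\prec r\prec x$.

In both cases $r(x+o(x))\sim r(x)$. Put $\theta(n)=n+t\lfloor r(n)\rfloor$. Taylor's theorem gives $u(\theta(n))=p_n(t)+o(1)$, where
$$p_n(t)=\frac{c}{d!}t^d+\sum_{m<d}\frac{u^{(m)}(n)\lfloor r(n)\rfloor^m}{m!}t^m.$$
The map $\theta$ is eventually injective and $\theta(n)\sim n$. By (5), it changes the measure $\mathbb E_{n\le N}$ by $o(1)$ in total variation. The assertion follows.

*Case 2: $\log W\prec|u|\ll\log x$.* Put $y=|u|$. Then $u'/y'\to v\ne0$, and we take $p_n(t)=u(n)+tv$. Since $u'\to0$, we may replace the averages by integrals against $W'(x)\,dx/W(N)$ on $[x_0,N]$.

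In the variable $y$, this measure has density $W'/(y'W(N))$, which is monotone if $x_0$ is large. The density tends to $0$ at both endpoints, because $(\log W)'/y'\to0$. So translation by $t$ changes the measure by $o(1)$ in total variation. Finally, increasing $y$ by $t$ changes $u$ by $tv+o(1)$. ∎

## 5. The main reduction

In Sections 5 and 6 we assume that $T$ is ergodic. Put $a_0=b_0=0$. Call $J\subset\{0,\dots,\ell\}$ *independent* if
$$\mathbb E_{n\le N}\int\prod_{j\in J}T^{b_j(n)}f_j\,d\mu-\prod_{j\in J}\int f_j\,d\mu\to0$$
for all bounded $f_j$. **The function with index $0$ is always allowed to depend on $N$**, subject to a uniform bound.

Singletons are independent, and subsets of independent sets are independent. Property (JE) says that $\{0,\dots,\ell\}$ is independent. Property (MC) says that $\{1,\dots,\ell\}$ is independent, and (WD) says that its two-element subsets are.

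### The suspension

Let $\Lambda=\mathbb Z^k$. On $Y=X\times[0,1)^k$, define the ergodic $\mathbb R^k$-action
$$S^g(x,y)=(T^{\lfloor y+g\rfloor}x,\{y+g\}).$$
Thus $S^g=T^g\times\mathrm{id}$ for $g\in\Lambda$.

Fix a nonprincipal ultrafilter $\mathcal U$, and let $\mathbb M=\lim_{N\to\mathcal U}\mathbb E_{n\le N}$. This is a mean on the set $\mathcal P$ of pairs $(N,n)$. For bounded functions $F_j$ on $Y$, put
$$\Theta_J(F)=\mathbb M\int_Y\prod_{j\in J}S^{b_j(n)}F_j.$$
If $C$ is independent and $i\in C\setminus\{0\}$, dominated convergence in $y$ gives
$$|\Theta_C(F)|\le\|F_i\|_\Lambda\prod_{j\ne i}\|F_j\|_\infty. \tag{6}$$

A tuple $\mathbf L$ *controls* $J$ if $\Theta_J(F)=0$ whenever $\|F_i\|_{\mathbf L}=0$ for some $i\in J\setminus\{0\}$. Equivalently, projecting any $F_j$ with $j\ne0$ onto $\mathcal Z_{\mathbf L}$ leaves $\Theta_J$ unchanged. Fact (B4) has two consequences.

**(C1)** If $\mathbf L$ and $\mathbf L'$ control $J$, and $\mathcal Z_{\mathbf L}\cap\mathcal Z_{\mathbf L'}\subset\mathcal Z_{\mathbf L''}$, then $\mathbf L''$ controls $J$.

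**(C2)** Suppose that $(\mathbf L,V)$ controls $J$. To prove that $(\mathbf L,\mathbf K)$ controls $J$, it suffices to show, for each $i\in J\setminus\{0\}$, that $\Theta_J$ vanishes on admissible inputs. Here admissibility refers to $I=J\setminus\{0\}$ and $\mathcal A=\mathcal Z_{\mathbf L,\mathbf K}$, and $F_0$ is unrestricted.

### Families

A *family* is a uniformly bounded collection $A=(A_p)_{p\in\mathcal P}$ in $L^\infty(Y)$. Its integral is $\int A=\mathbb M\int_YA_p$. Every map $g:\mathcal P\to\mathbb R^k$ acts by $(S^gA)_p=S^{g(p)}A_p$, preserving the integral.

By the Gelfand representation, countably many families and a countable group of integral-preserving automorphisms can be realized on a Lebesgue probability space. The families in the algebra they generate are dense in every $L^q$ with $q<\infty$. So families have box seminorms, and by (B2) these do not depend on the realization.

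Applying (B2) to each $A_p$, then taking $\mathbb M$, and then taking the Følner limits, we get
$$\mathbb M\|A_p\|_{\mathbf L}\le\|A\|_{\mathbf L}. \tag{7}$$
If $c_p\in\mathcal D_{\mathbf L}$ for all $p$, then (B3) and (7) give $|\int cA|\le\|A\|_{\mathbf L}$ for every family $A$. So $c$ is $\mathcal Z_{\mathbf L}$-measurable in any realization. Therefore $\|A\|_{\mathbf L,\mathbf K}=0$ implies $\|cA\|_{\mathbf L,\mathbf K}=0$.

Bounded functions of seminorm zero form a subspace closed under $L^2$ approximation. Lemma 2 thus gives the following principle.

**(C3)** Let $C\subset J$ contain $i$. Let $g_j,g_j':\mathcal P\to\mathbb R^k$ be such that $g_j-g_j'$ stays within bounded distance of $\mathbb RV$, with $g_0=g_0'$ if $0\in C$. If $\|\prod_{j\in C}S^{g_j'}F_j\|_{\mathbf L,\mathbf K}=0$ for all admissible $F$, then the same holds with $g_j$ in place of $g_j'$. The tuple $\mathbf K$ may be empty.

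### Enlarging the controlling groups

Define a subspace $\Gamma=\Gamma_J\subset\mathbb R^k$ by
$$\Gamma^\perp=\{\xi:\ \xi\cdot(a_i-a_j)\ll\log W\text{ for all }i,j\in J\}.$$
Let $\Gamma_0$ be a finitely generated dense subgroup of $\Gamma$.

**Proposition 5.** *Suppose that $|J|\ge2$ and that all proper subsets of $J$ are independent. Then the tuple $\Gamma_0^{\times s}$ of $s$ copies of $\Gamma_0$ controls $J$, for some $s\ge2$.*

*Proof.* The main step is the following.

> If $(\mathbf L,V)$ controls $J$, with $\mathbf L\ne\emptyset$ and $\Gamma\not\subset\mathbb RV$, then $V$ can be replaced by finitely many groups of strictly larger real span, and the resulting tuple still controls $J$.

Let $j_0=\min J$, let $\pi$ be the orthogonal projection onto $V^\perp$, and put $u_j=\pi(a_j-a_{j_0})$. The function $u=(u_j)_{j\in J}$ takes values in
$$E=\{g\in(V^\perp)^J:g_{j_0}=0\}.$$
It is not $O(\log W)$, since $V^\perp\not\subset\Gamma^\perp$. Lemma 4(b) gives polynomials $p_{j,n}(t)=v_jt^d+\cdots$, with $v_j\in V^\perp$, $v_{j_0}=0$, and not all $v_j$ zero. Partition $J$ into classes according to the value of $v_j$. Each class is a proper subset of $J$.

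Give $\mathcal P\times\mathbb Z$ the mean obtained by applying $\mathbb M$ and then a Banach limit as $t\to+\infty$. The shift $\sigma:t\mapsto t+1$ preserves this mean. Regard $p_j$ as the map $(N,n,t)\mapsto p_{j,n}(t)$.

Let $G$ be the group of maps generated by the $\partial_t^mp_j/m!$ and by the constants in the groups of $\mathbf L$. It is finitely generated, torsion-free and $\sigma$-invariant, and
$$\sigma^hp_j=\sum_mh^m\,\partial_t^mp_j/m!=v_jh^d+\cdots.$$
The functions $F_j$, viewed as families over $\mathcal P\times\mathbb Z$, are $\sigma$-invariant. Apply Proposition 3 to each class and concatenate the resulting tuples into one tuple $\mathbf K$. Each group of $\mathbf K$ is generated by a nonzero vector of $V^\perp$.

For any $C\subset J$, the families $\prod_{C}S^{p_j}F_j$ and $\prod_CS^{u_j}F_j$ have the same seminorms along subgroups of $\mathbb R^k$. To see this, expand the seminorms by (B2) and apply Lemma 4(b) to
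$$\phi_N(g)=\int_Y\prod_{j\in C}S^{g_j}\Delta_hF_j.$$
These functions are uniformly equicontinuous on $E$: only $F_0$ can depend on $N$, and $g_0=0$ when $0\in J$. Consequently, for every class $C$,
$$\Big\|\prod_{j\in C}S^{u_j}F_j\Big\|_{\mathbf L,\mathbf K}=0\quad\Longrightarrow\quad\Big\|\prod_{j\in J}S^{u_j}F_j\Big\|_{\mathbf L}=0. \tag{8}$$

We claim that $(\mathbf L,\mathbf K,\Lambda)$ controls $J$. Following (C2), fix $i\in J\setminus\{0\}$ and take $\mathcal A=\mathcal Z_{\mathbf L,\mathbf K,\Lambda}$. Let $C$ be the class of $i$, which is independent by hypothesis. Each of the following holds for *all* admissible $F$.

1. $\|\prod_CS^{b_j}F_j\|_{\mathbf L,\mathbf K}=0$. Indeed, a power of this seminorm is the iterated limit of $\mathbb E_h\Theta_C((\Delta_hF_j)_j)$. By (6), this is bounded by a constant times $(\mathbb E_h\|\Delta_hF_i\|_\Lambda^2)^{1/2}$. The latter has iterated limit $0$, because $\|F_i\|_{\mathbf L,\mathbf K,\Lambda}=0$.
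2. $\|\prod_CS^{u_j}F_j\|_{\mathbf L,\mathbf K}=0$. Applying $S^{-b_{j_0}}$ preserves seminorms, and $b_j-b_{j_0}-u_j\in\mathbb RV+O(1)$. So this follows from (C3).
3. $\|\prod_JS^{u_j}F_j\|_{\mathbf L}=0$, by (8).
4. $\|\prod_JS^{b_j}F_j\|_{\mathbf L}=0$, by (C3) again and translation by $b_{j_0}$.

In particular $\Theta_J(F)=0$, which proves the claim.

By (C1) and Lemma 1(b), we may now replace $V$ by the groups $V+K$, for $K$ in $\mathbf K$, together with $V+\Lambda$. All of these have strictly larger span. This proves the main step.

To finish, start with $(\Lambda,\{0\})$. This tuple controls $J$, since its factor is the whole $\sigma$-algebra by Lemma 1(a). Apply the main step repeatedly. Each group is replaced by finitely many groups of larger dimension, so the process terminates by König's lemma.

At the end, every group $L$ in the tuple satisfies $\mathbb RL\supset\Gamma$. By Lemma 1(c) we may replace $L$ by $L+\Gamma_0$. By (B1) we may then replace it by $\Gamma_0$. ∎

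## 6. From $\Gamma$ to independence

### Discrete spectrum

Let $\Gamma\subset\mathbb R^k$ be any subspace, and let $\pi$ be the orthogonal projection onto $\Gamma^\perp$. Let $\Sigma(\Gamma)\subset\Gamma^\perp$ be the closed support of the spectral resolution of $S$ on $L^2(\mathcal I(\Gamma))$.

**Lemma 6.** *Let $b=a+O(1)$ be an integer sequence with $a\in\mathcal H^k$ and $|\pi a|\ll\log W$. Suppose that either $b$ is ergodic, or $b$ is weakly ergodic and $\pi a$ is bounded. Then $\Sigma(\Gamma)$ is a discrete subgroup of $\mathbb R^k$.*

*Proof.* The set $\Sigma=\Sigma(\Gamma)$ is always a group. Given $\xi,\xi'\in\Sigma$, convolution with suitable $L^1$ kernels produces nonzero bounded $\Gamma$-invariant functions $F,F'$ with spectra within $\varepsilon$ of $\xi,\xi'$. By ergodicity, $F\cdot S^g\overline{F'}\ne0$ for some $g$. This product has spectrum within $2\varepsilon$ of $\xi-\xi'$. So $\xi-\xi'\in\Sigma$.

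It remains to show that $0$ is isolated. By Lemma 4(a), there is $\delta\in(0,1)$ such that
$$|\mathbb E_{n\le N}e(\xi\cdot b(n))|\ge\tfrac12\qquad(\xi\in\Gamma^\perp,\ |\xi|<\delta)$$
for all $N$. If $\pi a$ is bounded, we can arrange the same lower bound for the real part.

Let $F\in L^2(\mathcal I(\Gamma))$ have spectral measure concentrated on $0<|\xi|<\delta$. This set misses $\mathbb Z^k$, so $\mathbb E(F|\mathcal I(\Lambda))=0$. Hence $\mathbb E_{n\le N}S^{b(n)}F\to0$, in norm in the first case and weakly in the second. In either case the spectral theorem gives $F=0$. ∎

**Corollary 7.** *In Proposition 5, if $\Sigma(\Gamma_J)$ is discrete, then $\Lambda^{\times s}$ controls $J$.*

*Proof.* The closed group $\{g:g\cdot\Sigma(\Gamma)\subset\mathbb Z\}$ contains $\Gamma$, spans $\mathbb R^k$, and acts trivially on $L^2(\mathcal I(\Gamma))$. A finitely generated dense subgroup $\Gamma_1$ of it therefore satisfies $\mathcal I(\Gamma_1)=\mathcal I(\Gamma_0)$. Apply (B1) and Lemma 1(c). ∎

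### The mixing case

This is the only place where Theorem R is used. Step 3 below is in the spirit of Rudolph's lifting theorem [17].

**Lemma 8.** *In Proposition 5, suppose that $0\notin J$, $|J|\ge3$, and $\Gamma^\perp=\mathbb R\xi$ with $|\xi|=1$. Suppose also that $|\xi\cdot(a_i-a_j)|\to\infty$ for all distinct $i,j\in J$. Then $\Lambda^{\times s}$ controls $J$.*

*Proof.* On $\mathcal I(\Gamma)$ we have $S^g=R^{\xi\cdot g}$ for the ergodic flow $R^t=S^{t\xi}$.

*Step 1: mixing at small frequencies.* Choose $i,j\in J$ with $\beta=\xi\cdot(a_i-a_j)\to+\infty$. The sequence $b=b_i-b_j$ is weakly ergodic, because $\{i,j\}$ is independent. Put
$$\psi_N(\theta)=\mathbb E_{n\le N}\,e\big(\theta(\xi\cdot b(n)-\beta(N))\big).$$
By Lemma 4(a), the $\psi_N$ are equicontinuous. So $|\psi_N|\ge1/2$ on $[-\delta,\delta]$ for some $\delta\in(0,1)$.

Let $\mathcal K$ be the spectral subspace of $R$ for $0<|\theta|\le\delta$. On $\mathcal K$, with $\psi_N$ acting by functional calculus,
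$$R^{\beta(N)}\psi_N=\mathbb E_{n\le N}S^{b(n)}\to0\quad\text{weakly}.$$
Every subsequence of $(\psi_N)$ has a further subsequence converging uniformly on $[-\delta,\delta]$, and the limit is invertible on $\mathcal K$. Hence $R^{\beta(N)}\to0$ weakly on $\mathcal K$. Since $\beta(N+1)-\beta(N)\to0$, we get $R^t\to0$ weakly on $\mathcal K$ as $t\to\infty$.

*Step 2: multiple mixing.* Let $F$ be bounded, $\Gamma$-invariant and orthogonal to the eigenfunctions of $R$, with spectrum in an interval of length $\delta$. Then $F_{h,h'}=R^hF\cdot R^{h'}\bar F$ is a constant plus an element of $\mathcal K$. By Cauchy–Schwarz and Step 1,
$$|\langle R^tF,F\rangle|^2\le\mathbb E_{h,h'\in[0,H]}\langle R^tF_{h,h'},F_{h,h'}\rangle\xrightarrow[t\to\infty]{}\mathbb E_{h,h'\in[0,H]}|\langle R^hF,R^{h'}F\rangle|^2.$$
By Wiener's lemma, the right side tends to $0$ as $H\to\infty$. So $\langle R^tF,F\rangle\to0$, and hence $R^tF\to0$ weakly. Such $F$ span a dense subspace of the orthocomplement of the eigenfunctions. Thus $R$ is mixing on that orthocomplement.

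By Step 1, the eigenvalue group of $R$ is either $\{0\}$ or $c^{-1}\mathbb Z$ with $c>0$. In the first case $R$ is mixing, and we put $c=1$. In the second, $R$ is the suspension with constant roof $c$ of a mixing transformation. In both cases $R^c\cong R_0\times\mathrm{id}$ with $R_0$ mixing.

Put $\Gamma_1=\Gamma_0+\mathbb Zc\xi$. Theorem R, applied to $R_0$, gives
$$|\Theta_J(F)|\le\|F_i\|_{\Gamma_1}\prod_{j\ne i}\|F_j\|_\infty \tag{9}$$
for all $i\in J$ and all bounded $\Gamma$-invariant $F_j$. Indeed, the times $\xi\cdot b_j(n)$ diverge from each other. Along any subsequence on which their remainders mod $c$ converge to numbers $\rho_j$, the correlation tends to $\int\prod_jR^{\rho_j}\mathbb E(F_j|\mathcal I(\Gamma_1))$.

*Step 3: replacing $\Gamma_0$ by $\Gamma_1$.* Suppose that $(\mathbf L,\Gamma_0)$ controls $J$, where $\mathbf L$ has length $r\ge1$. We show that $(\mathbf L,\Gamma_1)$ does too. Use (C2) with $V=\Gamma_0$ and $\mathcal A=\mathcal Z_{\mathbf L,\Gamma_1}$. For admissible $F$ and $\gamma\in\Gamma_0^J$, put
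$$\eta_F(\gamma)=\Big\|\prod_{j\in J}S^{b_j+\gamma_j}F_j\Big\|_{\mathbf L}^{2^r}.$$
By (B2), for any finite averaging sets,
$$\eta_F(\gamma)\le\mathbb E_h\,\Theta_J\big((S^{\gamma_j}\Delta_hF_j)_j\big).$$
Average the $\gamma_j$ independently along a Følner sequence in $\Gamma_0$. In the limit, each $S^{\gamma_j}\Delta_hF_j$ on the right is replaced by $\mathbb E(\Delta_hF_j|\mathcal I(\Gamma))$. So (9) gives
$$\limsup\mathbb E_\gamma\,\eta_F(\gamma)\ll_F\mathbb E_h\|\Delta_hF_i\|_{\Gamma_1}.$$
The right side can be made arbitrarily small, since $\|F_i\|_{\mathbf L,\Gamma_1}=0$. Thus $\mathbb E_\gamma\eta_F(\gamma)\to0$ for every admissible $F$.

By Lemma 2, (B3) and (7), for each $\varepsilon>0$ there are admissible $F^1,\dots,F^M$ such that
$$|\Theta_J(F)|\le\varepsilon+\sum_m\eta_{F^m}(\gamma)^{1/2^r}\qquad\text{for every }\gamma.$$
Averaging over $\gamma$ shows that $\Theta_J(F)=0$.

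After $s$ replacements, $\Gamma_1^{\times s}$ controls $J$. Since $\Gamma_1$ spans $\mathbb R^k$, Lemma 1(c) finishes the proof. ∎

### Host–Kra factors

The last lemma is a version of Frantzikinakis's criterion [9]. We give a joining proof that covers weights and $\mathbb Z^k$-actions.

**Lemma 9.** *Let $I=J\setminus\{0\}$. Suppose that for every $\mathcal U$ some $\Lambda^{\times s}$ controls $J$. Suppose also that*
$$\mathbb E_{n\le N}\,e\Big(\sum_{j\in I}\lambda_j\cdot b_j(n)\Big)\to0 \tag{10}$$
*for all eigenvalues $\lambda_j\in\mathbb T^k$ of $T$, not all zero. Then $J$ is independent.*

*Proof.* Let $Z_r=\mathcal Z_{\Lambda^{\times(r+1)}}$ be the Host–Kra factors of $X$. Then $Z_1$ is the Kronecker factor, and $Z_r$ is an extension of $Z_{r-1}$ by a compact abelian group. See [12], and [4] for general countable abelian acting groups.

Apply the control hypothesis to $F_j(x,y)=f_j(x)$. It then suffices to prove
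$$\mathbb E_{n\le N}\prod_{j\in I}T^{b_j(n)}f_j\to\prod_{j\in I}\int f_j\quad\text{in }L^2(\mu) \tag{11}$$
for $Z_r$-measurable $f_j$, for every $r\ge1$.

Let $m=2|I|$. Let $\lambda$ be any limit point of the self-joinings
$$\mathbb E_{n,n'\le N}\big((T^{b_j(n)})_{j\in I},(T^{b_j(n')})_{j\in I}\big)_*\mu$$
on $X^m$. By expanding the square, (11) follows if every such $\lambda$ is the product measure on $Z_r^m$. For $r=1$ this is (10).

Suppose that it holds for $r-1\ge1$. Let $\Psi$ be a tensor product of $m$ characters of the fibre group of $Z_r\to Z_{r-1}$, not all trivial. Under the diagonal action, $T^g\Psi=\psi_g\Psi$, where $\psi_g$ is a unimodular function on $Z_{r-1}^m$.

The function $\phi=\mathbb E_\lambda(\Psi|Z_{r-1}^m)$ satisfies $T^g\phi=\psi_g\phi$. So $\phi\bar\Psi$ is an invariant function in $L^2(\mu^m)$. Invariant functions of a product of ergodic systems are measurable for the product of the Kronecker factors. But $\mathbb E_{\mu^m}(\phi\bar\Psi|Z_{r-1}^m)=0$. Hence $\phi=0$, and $\lambda$ is the product measure on $Z_r^m$. ∎

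Property (PE) implies that $T$ is ergodic, that each $b_j$ is ergodic, and that (10) holds for every $I$.

## 7. Proofs of the theorems

### (JE) implies (PE)

This argument works for arbitrary sequences. Assume (JE). Then $T$ and each $b_j$ are ergodic.

If all the $f_j$ are eigenfunctions, the assertions (JE) and (PE) concern the same exponential average. By multilinearity and approximation, it remains to treat $|f_j|\le1$ with some $f=f_i$ orthogonal to all eigenfunctions.

In that case the fourth power of the norm of the average in (PE) is at most
$$\mathbb E_{n,n'\le N}|\langle T^{b_i(n)}f,T^{b_i(n')}f\rangle|^2\le\mathbb E_{h\in\Phi^2}\big\|\mathbb E_{n\le N}T^{b_i(n)}\Delta_hf\big\|_2^2$$
for any finite $\Phi\subset\mathbb Z^k$, by Cauchy–Schwarz. The right side tends to $\mathbb E_{h\in\Phi^2}|\int\Delta_hf|^2$. By Wiener's lemma, this tends to $0$ along a Følner sequence. ∎

### Proof of Theorem B

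Assume (PE), together with either (MC) or (DE). We prove by induction on $|J|$ that every $J\subset\{0,\dots,\ell\}$ is independent. Let $|J|\ge2$. By Corollary 7 and Lemma 9, it suffices that $\Sigma(\Gamma_J)$ be discrete.

- If $0\in J$, apply Lemma 6 to $b=b_j$ for any $j\in J\setminus\{0\}$.
- If $0\notin J$ and (DE) holds, apply Lemma 6 to $b=b_i-b_j$ for distinct $i,j\in J$.
- If $0\notin J$ and (MC) holds, then $J$ is independent by hypothesis.

Together with (JE) ⇒ (PE), this proves parts 1 and 2.

For part 3, it remains to show that (WD) implies (DE). Consider the one-term family $b=b_i-b_j$, with $a=a_i-a_j$ and $J=\{0,1\}$. Weak ergodicity of $b$ implies that $T$ is ergodic and that (10) holds. By the hypothesis of part 3, the projection of $a$ onto $\Gamma_J^\perp$ is bounded. Lemma 6, Corollary 7 and Lemma 9 show that $J$ is independent. This means that $b$ is ergodic. ∎

### Proof of Theorem A

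Necessity has already been proved. Assume (WD) and (PE), and run the same induction. Sets containing $0$ are treated as above. Two-element subsets of $\{1,\dots,\ell\}$ are independent by (WD).

Let $0\notin J$ and $|J|\ge3$. Independence of $J$ involves only the $\mathbb Z^J$-action generated by $(T_j)_{j\in J}$. This action inherits the hypotheses, so we work with it. Then
$$\Gamma^\perp=\{\xi\in\mathbb R^J:\ \xi_i\alpha_i-\xi_j\alpha_j\ll\log W\text{ for all }i,j\in J\}.$$

If some $\alpha_j\ll\log W$ with $j\in J$, then Lemma 6, applied to $b_j$, shows that $\Sigma(\Gamma)$ is discrete. Otherwise a nonzero vector of $\Gamma^\perp$ has no zero coordinate, so $\dim\Gamma^\perp\le1$. There are three cases.

- If $\Gamma^\perp=\{0\}$, then $\Sigma(\Gamma)=\{0\}$.
- If $\Gamma^\perp=\mathbb R\xi$ and some $\xi_i\alpha_i-\xi_j\alpha_j$ with $i\ne j$ is bounded, then Lemma 6 applies to the weakly ergodic sequence $b_i-b_j$. So $\Sigma(\Gamma)$ is discrete.
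- Otherwise all these differences tend to $\pm\infty$, and Lemma 8 applies.

In every case some $\Lambda^{\times s}$ controls $J$. By Lemma 9, $J$ is independent. ∎

### Proof of Theorem C

Under condition 2, apply Theorem B(3).

Under condition 1, we need only show (JE) ⇒ (DE). Lemma 6, with $\Gamma=\{0\}$ and $b=b_j$, shows that $S$ has pure point spectrum. Hence so does $T$. On eigenfunctions, weak and norm convergence of the averages agree. So (WD) gives (DE).

Now suppose that both conditions fail. After relabelling, $1\prec c_1\alpha_1-c_2\alpha_2\ll\log W$. Since every $\alpha_j\succ\log W$, we have $c_1c_2\ne0$.

Let $U$ be the translation action of $\mathbb R^\ell$ on the unit-intensity Poisson process, which is mixing of all orders. Put
$$T_1=U^{c_1\mathbf e_1},\qquad T_2=U^{c_2\mathbf e_1},\qquad T_j=U^{\mathbf e_j}\quad(j\ge3).$$
The translation vectors of the $T_j^{\lfloor\alpha_j(n)\rfloor}$ diverge from each other, so (MC) holds.

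We have $|\alpha_j'|\succ W'/W$, and $W(n)/W(N)$ is asymptotically uniform. So $|\alpha_j(n)-\alpha_j(n')|\to\infty$ in probability under $\mathbb E_{n,n'\le N}$. Expanding the square and using mixing gives (PE). By Theorem B(1), (JE) holds.

Finally, put $g(n)=c_1\lfloor\alpha_1(n)\rfloor-c_2\lfloor\alpha_2(n)\rfloor$. By Lemma 4(a), the distributions of $g(n)-g(N)$ are tight. Let $f$ be the number of points in $[0,L]\times[0,1]^{\ell-1}$, normalized to have mean $0$ and norm $1$. Then $\|U^{t\mathbf e_1}f-f\|_2^2\le2|t|/L$. For large $L$ we therefore have
$$\big\|\mathbb E_{n\le N}U^{g(n)\mathbf e_1}f\big\|_2\ge\tfrac12\quad\text{for all }N.$$
So (DE) fails. ∎

## 8. Sharpness

In this section $W=x$.

**Theorem A contains a case of Rokhlin's problem.** Let $T_1=T_2=T_3=T$ be mixing, and let $\alpha_j=x+(j-1)\log_2x$. Then (WD) and (PE) hold. For $2^m\le n<2^{m+1/2}$, the iterates are $n$, $n+m$ and $n+2m$. Cesàro convergence passes to these blocks, so (JE) forces
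$$\int f_1\cdot T^mf_2\cdot T^{2m}f_3\to\int f_1\int f_2\int f_3.$$
A similar observation appears in [7, Proposition 8.5].

**In Theorem B(1), (MC) cannot be replaced by (WD).** Ledrappier's mixing $\mathbb Z^2$-system [15] has a character $f$ with $\int f=0$ and $f\cdot T_1^mf\cdot T_2^mf=1$ whenever $m$ is a power of $2$. Take
$$b_1=n\mathbf e_1,\qquad b_2=b_1+\lfloor\log_2n\rfloor\mathbf e_1,\qquad b_3=b_1+\lfloor\log_2n\rfloor\mathbf e_2.$$
Mixing gives (WD) and (PE). The triple correlation of $f$ equals $1$ on infinitely many dyadic blocks, so (JE) fails.

The same system, with $\alpha_1=\alpha_2=\log_2x$, answers [7, Question 8.3] negatively: the weak difference and weak product conditions do not imply weak joint ergodicity.
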